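\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\let\al=\alpha \let\b=\beta \let\d=\delta \let\e=\varepsilon
\let\g=\gamma \let\s=\sigma \let\D=\Delta \let\La=\Lambda \let\na=\nabla
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\eqdefa{\buildrel\hbox{\footnotesize def}\over =}

\begin{document}

\title[The exact radius of analyticity]{On the exact radius of analyticity of solutions to semi-linear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radius of analyticity $R(t)$ of a solution to a scale-invariant semi-linear parabolic system is known to be at least a multiple of $\sqrt{t|\log t|}$ for subcritical data. We prove a matching upper bound for \emph{every} solution of every such system that has no plane wave solution. Namely, $\liminf_{t\to0}R(t)/\sqrt{t|\log t|}=\sqrt{2\d}$, where $\d$ is the exact number of derivatives of the data above scaling, measured in the H\"older scale. A similar formula holds for large times, and the condition on plane waves is necessary. The proof rests on an a priori estimate in the complex domain, and on the fact that, for any system, $R$ is a superharmonic function of complex time. As an application of this last fact, we prove the conjecture of Herbst and Skibsted that the radius of analyticity of Navier-Stokes flows is lower semicontinuous with respect to the data.
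\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with systems of $N$ equations on $\R^+\times\R^d$ of the form
$$
{\rm(SP)}\qquad \partial_tU-\D U=P(U),\quad Q(D)U=0,\qquad\hbox{with}\quad
P(U)\eqdefa\sum_{|\ell|=k}A_\ell(D)(U^\ell).
$$
Here $k\geq2$, $U$ takes values in $\C^N$, and $U^\ell=\prod_jU_j^{\ell_j}$. The symbols $A_\ell:\R^d\setminus\{0\}\to\C^N$ are smooth and positively homogeneous of degree $\b\in[0,2[$. When $\b=0$ we take them constant. The constraint $Q(D)$ is a homogeneous first order differential operator with constant coefficients, such as the divergence or the curl, and it may be zero. The system is invariant under $U\mapsto\lambda^\al U(\lambda^2t,\lambda x)$, where
$$
\al\eqdefa\frac{2-\b}{k-1}\,\cdotp
$$

A \emph{solution} on an open interval is a continuous function with values in $L^\infty(\R^d)$ which satisfies the constraint, and Duhamel's formula between any two times. A solution on $]0,T[$ with data $U_0$ is called \emph{admissible} in either of two cases:
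\begin{itemize}
\item it is bounded, and Duhamel's formula holds from time $0$;
\item $\al\leq d/k$, $U\in C([0,T[;L^{d/\al})$, $U(0)=U_0$, and $t^{\al/2}\|U(t)\|_{L^\infty}\to0$ as $t\to0$.
\end{itemize}
The second class is Kato's \cite{Kato}. It contains the usual solutions with data in the critical space $\dot H^{s_{\rm crit}}$, where $s_{\rm crit}=d/2-\al$.

For $r>0$, let $X_r$ be the space of bounded holomorphic functions on the tube $\{|{\rm Im}\,z|<r\}$ of $\C^d$, with the supremum norm $\|\cdot\|_r$. We write $\|\cdot\|_0$ for the norm of $X_0=L^\infty(\R^d)$. The radius of analyticity is
$$
R(t)\eqdefa\sup\{r\geq0\,:\,U(t)\in X_r\}.
$$
It is at least the radius defined by Gevrey norms, so upper bounds for $R$ apply to both.

The bound $R(t)\geq c\sqrt t$ is classical, see \cite{FeT,FT,GK,KM}. It was improved by Herbst and Skibsted \cite{HS} for the Navier-Stokes equations, and by Chemin, Gallagher and Zhang for general systems.

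\begin{theo}[\cite{CGZ}]\label{known}
{\sl Let $\al\in]1/k,d/k]$ and $U_0\in H^{s_{\rm crit}+\d}$. If $0<\d<\al$, then
$$
\liminf_{t\to0}\frac{R(t)}{\sqrt{t|\log t|}}\geq\sqrt{2\d}\,.
$$
If $\d=0$, then $R(t)/\sqrt t$ tends to infinity as $t\to0$.}
\end{theo}

For the Navier-Stokes equations, this bound was refined and extended to all $\d>0$ by Li and Zhang \cite{LZ}. Data in $L^p$ are treated in \cite{Zh}, and large times in \cite{HS}.

Upper bounds are much harder to obtain, although complex singularities are routinely tracked in computations \cite{BFPRT,SSF}. Those we know of come from the Cole-Hopf transform \cite{HS,Sen}, from special solutions \cite{OT}, or from models designed for the purpose \cite{CLNZ}. For the nonlinear heat equation there are formal asymptotics \cite{FKW}. The difficulty is that the radius is a qualitative notion. An extension of $U(t)$ to a large tube could be arbitrarily large there, and perturbation arguments cannot rule this out.

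Our aim is to determine the radius for all solutions, and to find the systems for which this is possible. We say that (SP) is \emph{non-degenerate} if, for all $\xi\in\R^d\setminus\{0\}$ and $a\in\C^N\setminus\{0\}$,
$$
Q(\xi)a=0\quad\Longrightarrow\quad P_\xi(a)\eqdefa\sum_{|\ell|=k}A_\ell(\xi)a^\ell\neq0.
$$
In other words, no plane wave $ae^{i\xi\cdot x-t|\xi|^2}$ solves (SP). This holds for:
\begin{itemize}
\item the equations $\partial_tU-\D U=\pm U^k$ and, more generally, any system with $\b=0$ whose polynomials $P_1,\dots,P_N$ have a nonzero resultant;
\item the potential Burgers equation and the parabolic-elliptic Keller-Segel system, in any dimension (in the latter, $U$ is the gradient of the concentration; in both, $Q(D)$ is the curl);
\item the model $\partial_tU-\D U=|D|(U^2)$ of \cite{MS}.
\end{itemize}

Our main result is the following. We write $B^s$ for the inhomogeneous Besov space $B^s_{\infty,\infty}$.

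\begin{theo}\label{main}
{\sl Assume that {\rm(SP)} is non-degenerate.
\begin{itemize}
\item[(a)] Let $U$ be an admissible solution, and let $\d_0\in[0,\infty]$ be the supremum of the $\d\geq0$ such that $U_0\in B^{\d-\al}$. Then
$$
\liminf_{t\to0}\frac{R(t)}{\sqrt{t|\log t|}}=\sqrt{2\d_0}\,.
$$
\item[(b)] Let $U$ be a global solution such that $t^{\al/2}\|U(t)\|_0\to0$ as $t\to\infty$. Let $\d_\infty\in[0,\infty]$ be the supremum of the $\d\geq0$ such that $\|U(t)\|_0=O(t^{-(\al+\d)/2})$. Then
$$
\liminf_{t\to\infty}\frac{R(t)}{\sqrt{t\log t}}=\sqrt{2\d_\infty}\,.
$$
\item[(c)] Let $t$ tend to $0$ in case {\rm(a)} and to $\infty$ in case {\rm(b)}. Let $\La$ be a $C^1$ function which tends monotonically to infinity, with $t\La'(t)\to0$. Then
$$
\liminf\frac{R(t)^2}{4t\La(t)}=\liminf\frac{-\log\bigl(t^{\al/2}\|U(t)\|_0\bigr)}{\La(t)}\,\cdotp
$$
\end{itemize}
The inequalities $\geq$ hold for any system {\rm(SP)}.}
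\end{theo}

Since $H^{s_{\rm crit}+\d}\subset B^{\d-\al}$, part (a) contains the first bound of Theorem \ref{known}. It also gives a converse: the regularity of any datum can be read off from the radius of the solution. Part (c) gives the exact rate in the critical case. For example, the solution of the cubic heat equation with bounded data of exact H\"older exponent $\g$ satisfies $\liminf R(t)^2/(t|\log t|)=2(1+\g)$.

The upper bounds come from the a priori estimate \eqref{KO} below. It shows that a solution which is holomorphic in a tube is automatically of moderate size there. It also shows that the assumption of Theorem \ref{main} is the right one. Recall that a polar subset of $\C$ is a set of zero logarithmic capacity; such a set has Hausdorff dimension zero.

\begin{theo}\label{equiv}
{\sl The following properties are equivalent.
\begin{itemize}
\item[(i)] The system {\rm(SP)} is non-degenerate.
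\item[(ii)] There are constants $C$ and $J$ with the following property. Let $U$ be a solution which is holomorphic, with values in $L^\infty$, in the disc $\{|t-t_0|<\theta\}$. If $R(t)\geq r$ and $\|U(t)\|_0\leq M$ in this disc, then for all $r'<r$,
\begin{equation}\label{KO}
\|U(t_0)\|_{r'}\leq C\Bigl(1-\frac{r'}r\Bigr)^{-J}\Bigl(M+r^{-\al}+\bigl(r^\b/\theta\bigr)^{\frac1{k-1}}\Bigr).
\end{equation}
\item[(iii)] Every solution is either independent of $x$, or has a finite radius of analyticity at all times outside a polar set.
\item[(iv)] The formula of Theorem {\rm\ref{main}(a)} holds for every bounded admissible solution.
\end{itemize}}
\end{theo}

To use \eqref{KO}, one must pass from real to complex times. This relies on a general property of the radius.

\begin{theo}\label{super}
{\sl Let $U$ be a solution on $]0,T[$ of any system {\rm(SP)}. Let $U_n$ be solutions, with radii $R_n$, such that $U_n(s)\to U(s)$ in $L^\infty$ for some $s\in]0,T[$.
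\begin{itemize}
\item[(a)] Either $R\equiv\infty$, or $R$ is the restriction to $]0,T[$ of a superharmonic function on a complex neighborhood of this interval.
\item[(b)] For every $t\in]s,T[$, we have $\liminf_nR_n(t)\geq R(t)$.
\item[(c)] If {\rm(SP)} is non-degenerate and $U$ depends on $x$, then $R_n\to R$ in $L^1_{\rm loc}(]s,T[)$.
\end{itemize}}
\end{theo}

Let us turn to the three-dimensional incompressible Navier-Stokes system
$$
{\rm(NS)}\qquad\partial_tu+u\cdot\na u-\D u+\na p=0,\qquad{\rm div}\,u=0,\qquad u|_{t=0}=u_0.
$$
Set ${\rm rad}(f)\eqdefa\sup\{r\geq0:e^{r|D|}f\in L^2\}$. The second assertion below is conjectured at the end of Section 1.3 of \cite{HS}, where partial results are obtained.

\begin{cor}\label{NS}
{\sl Let $u\in C([0,\infty[;H^{\frac12}(\R^3))$ be a solution of {\rm(NS)}. The function $t\mapsto{\rm rad}(u(t))$ is lower semicontinuous on $]0,\infty[$, and it is either identically infinite or finite outside a polar set. Moreover, if $v$ denotes the solution with data $v_0$, then for every $t>0$,
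$$
\liminf_{\|v_0-u_0\|_{H^{1/2}}\to0}{\rm rad}(v(t))\geq{\rm rad}(u(t)).
$$}
\end{cor}

We stress that the upper bounds of Theorem \ref{main} do not apply to (NS). This system is degenerate, and bounded shear flows are counterexamples. We do not settle whether these bounds hold for all its solutions of finite energy.

Estimate \eqref{KO} is in the spirit of the universal bounds of Keller and Osserman \cite{Ke,Os} and of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, but it needs no sign condition and no restriction on $k$. Its proof borrows the main idea of Wiman-Valiron theory \cite{Hay}: near a point of maximum modulus, a holomorphic function looks like an exponential. Theorem \ref{super} combines Hartogs' classical argument with the local existence theorem. The lower bounds use a radius which grows linearly in time, as in \cite{CGZ}.

\section{Proof of Theorem \ref{super}, parts (a) and (b)}\label{S2}

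The heat kernel $G_t$ satisfies $|G_t(x+iy)|=e^{|y|^2/4t}G_t(x)$. Hence
\begin{equation}\label{heat}
\|e^{t\D}f\|_{r+\rho}\leq e^{\rho^2/4t}\|f\|_r\qquad(t>0,\ r,\rho\geq0).
\end{equation}
Since either $\b>0$ or $A_\ell$ is constant, the kernel of $A_\ell(D)e^{t\D}$ has $L^1$ norm at most $C|t|^{-\b/2}$ for $|\arg t|\leq\pi/4$. Writing $e^{t\D}=e^{t'\D}e^{(t-t')\D}$ with $t'=\frac12\min(t,1)$, we get, for $t>0$ and $b\geq0$,
\begin{equation}\label{heatA}
\|A_\ell(D)e^{t\D}f\|_{r+2bt}\leq Ce^{b^2}\bigl(1+t^{-\b/2}\bigr)e^{b^2t}\|f\|_r.
\end{equation}
We shall use the standard local theory in the following form (compare \cite{GK}).

\begin{lemme}\label{local}
{\sl Let $r\geq0$ and $\|f\|_r\leq M$. The solution of the Duhamel equation with $U(s)=f$ is holomorphic in the sector $|\arg(t-s)|<\pi/4$, $|t-s|<cM^{-2/\al}$. There it satisfies $\|U(t)\|_{r+\sqrt{|t-s|}}\leq CM$, and it is a Lipschitz function of $f$.}
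\end{lemme}

\begin{proof}
Take $s=0$. For $|\arg t|\leq\pi/4$, the operators $e^{t\D}$ and $|t|^{\b/2}A_\ell(D)e^{t\D}$ are uniformly bounded from $X_r$ to $X_{r+\sqrt{|t|}}$. Write Duhamel's formula along rays, on which $\sqrt{|t|}\leq\sqrt{|t'|}+\sqrt{|t-t'|}$. It defines a contraction for the norm $\sup_t\|U(t)\|_{r+\sqrt{|t|}}$ as soon as $|t|^{1-\b/2}M^{k-1}$ is small. The Picard iterates are holomorphic, hence so is their limit.
\end{proof}

In particular, every solution extends holomorphically, with values in $L^\infty$, to a connected complex neighborhood of its time interval. We define $R(t)$ for complex $t$ by the same formula. Part (a) of the theorem is contained in the next lemma.

\begin{lemme}\label{Hartogs}
{\sl Let $U$ be a holomorphic solution on a connected open set $\Omega\subset\C$. Then $R$ is superharmonic in $\Omega$, or identically infinite. If $R(t_0)>r$, then $U$ is bounded in $X_r$ in a neighborhood of $t_0$.}
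\end{lemme}

\begin{proof}
Let $\chi\in C_c^\infty(\R^d)$ satisfy $\sum_{m\in\Z^d}\chi(\cdot-m)=1$, and set $\Pi_m=\chi(D-m)$. Translation by $iy$ has symbol $e^{-y\cdot\xi}=e^{-y\cdot m}e^{-y\cdot(\xi-m)}$. Therefore
\begin{equation}\label{blocks}
\|\Pi_mf\|_0\leq C_re^{-r|m|}\|f\|_r,\qquad\|\Pi_mf\|_r\leq C_re^{r|m|}\|\Pi_mf\|_0.
\end{equation}
It follows that
$$
-R=\varphi\eqdefa\limsup_{|m|\to\infty}\varphi_m,\qquad\hbox{with}\quad\varphi_m(t)\eqdefa\frac1{|m|}\log\|\Pi_mU(t)\|_0.
$$
The functions $\varphi_m$ are subharmonic and locally uniformly bounded from above. Hence the upper semicontinuous regularization $\varphi^*\geq\varphi$ is subharmonic or identically $-\infty$ (see \cite[Section 3.4]{Ran}).

We claim that $\varphi^*=\varphi$ at every point. Let $R(t_0)>r$. By Lemma \ref{local} and uniqueness, $\varphi\leq-r$ in a small open sector with vertex $t_0$ and angle $\pi/2$. Thus $\varphi^*\leq-r$ in this sector. For small $\rho$, the mean value inequality gives
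$$
\varphi^*(t_0)\leq-\frac r4+\frac34\sup_{|t-t_0|\leq\rho}\varphi^*(t).
$$
Letting $\rho\to0$, we obtain $\varphi^*(t_0)\leq-r$, which proves the claim.

Finally, if $R(t_0)>r_1>r$, then $\varphi^*<-r_1$ near $t_0$. By Hartogs' lemma, $\varphi_m\leq-r_1$ in a smaller neighborhood for all large $|m|$. The series $\sum_m\Pi_mU(t)$ then converges uniformly in $X_r$, by \eqref{blocks}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{super}(b)}]
Let $r<R(t)$. By Lemma \ref{Hartogs}, there is $\tau\in]0,t-s[$ such that $U$ is bounded in $X_r$ on $[t-\tau,t]$. Finitely many applications of Lemma \ref{local} show that $U_n(t-\tau)\to U(t-\tau)$ in $L^\infty$.

Put $b=r/(2\tau)$. We solve the Duhamel equation for $W(\s)=(U_n-U)(t-\tau+\s)$ in the ball
$$
\sup_{0\leq\s\leq\tau}e^{-\mu\s}\|W(\s)\|_{2b\s}\leq e^{-\mu\tau},\qquad\hbox{with}\quad\mu\geq b^2.
$$
In this ball $\|W(\s)\|_{2b\s}\leq1$. By \eqref{heatA}, the Lipschitz constant of the integral term is at most $C\int_0^\tau(1+\s^{-\b/2})e^{(b^2-\mu)\s}\,d\s$, with $C$ independent of $\mu$. We fix $\mu$ so large that this is less than $1/2$. By \eqref{heat}, the free term has norm at most $\|W(0)\|_0$, which tends to zero. For large $n$ there is thus a fixed point in the ball, and $R_n(t)\geq r$.
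\end{proof}

The same proof applies at complex times $t$, using a horizontal segment $[t-\tau,t]$.

\section{Proof of Theorem \ref{equiv} and of Theorem \ref{super}(c)}

We first record that a multiplier acts almost as a constant on a slowly modulated wave.

\begin{lemme}\label{modul}
{\sl Let $A$ be one of the symbols $A_\ell$. For all $\xi\neq0$,
$$
\|A(\xi+D)G-A(\xi)G\|_0\leq C|\xi|^\b\bigl(|\xi|^{-1}\|\na G\|_0+|\xi|^{-2}\|\D G\|_0\bigr).
$$}
\end{lemme}

\begin{proof}
We may assume $\b>0$ and, by scaling, $|\xi|=1$. Let $\chi\in C_c^\infty(B(0,1/2))$ be equal to $1$ near the origin. Write
$$
A(\xi+\zeta)-A(\xi)=\sum_{j=1}^d\zeta_ja_j(\zeta)+|\zeta|^2a_0(\zeta),\qquad a_0(\zeta)=\frac{1-\chi(\zeta)}{|\zeta|^2}\bigl(A(\xi+\zeta)-A(\xi)\bigr),
$$
where $a_1,\dots,a_d$ are smooth and compactly supported. The symbol $a_0$ has negative order $\b-2$ at infinity. Its only singularity, at $\zeta=-\xi$, is homogeneous of positive degree $\b$ up to a smooth factor. Dyadic decompositions at infinity and around $-\xi$ show that all the $a_j$ have integrable kernels, uniformly in $\xi$.
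\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Decreasing $r$ and $\theta$ by an arbitrarily small amount, we may assume by Lemma \ref{Hartogs} that $U$ is bounded in $X_r$ on the disc. No constant below depends on this bound. By scaling we take $r=1$. The equation and the constraint hold in the tube, by analytic continuation.

Let $H\geq1$ be a large constant, to be fixed, and let $J=16H^2$. Set
$$
m(t,y)\eqdefa\sup_{x\in\R^d}|U(t,x+iy)|,\qquad w(t,y)\eqdefa(1-|y|^2)^J\Bigl(1-\frac{|t-t_0|^2}{\theta^2}\Bigr)^J.
$$
We may assume $U\not\equiv0$. Choose $(t_1,y_1)$ such that, with $m_1=m(t_1,y_1)$,
\begin{equation}\label{max}
w(t,y)m(t,y)\leq2w(t_1,y_1)m_1\qquad\hbox{for all }(t,y).
\end{equation}
It is enough to prove that
\begin{equation}\label{goal}
w(t_1,y_1)m_1\leq C\bigl(M+1+\theta^{-\frac1{k-1}}\bigr).
\end{equation}

\noindent{\it The case when $|y_1|\leq1/4$.} By the three lines theorem, $\log m$ is convex in $y$. Together with \eqref{max}, this gives
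$$
m_1^2\leq m(t_1,0)\,m(t_1,2y_1)\leq M\cdot2(4/3)^Jm_1,
$$
and \eqref{goal} follows.

\smallskip
\noindent{\it The case when $|y_1|>1/4$.} Let $\Phi(y)=-J\log(1-|y|^2)$, and set
$$
d_1=1-|y_1|^2,\qquad\xi_1=-\na\Phi(y_1)=-\frac{2Jy_1}{d_1}\,,\qquad\rho=\frac{d_1}{4\sqrt J}\,\cdotp
$$
Then $\rho|\xi_1|=\frac12\sqrt J|y_1|\geq H/2$. On the ball $B(y_1,\rho)$, the Hessian of $\Phi$ is bounded by $CJ/d_1^2$. Hence $\Phi(y_1+\eta)-\Phi(y_1)+\xi_1\cdot\eta$ is bounded by an absolute constant for $|\eta|\leq\rho$. By \eqref{max}, the function
$$
g(z)\eqdefa m_1^{-1}e^{-i\xi_1\cdot z}\,U(t_1,z+iy_1)
$$
satisfies $\|g\|_0=1$ and $\|g\|_\rho\leq C$, with $C$ independent of $H$. Cauchy's estimates give
\begin{equation}\label{slow}
\|\na^jg\|_0+\|\na^j(g^\ell)\|_0\leq C(|\xi_1|/H)^j\qquad(j=1,2).
\end{equation}
Let $\omega=\xi_1/|\xi_1|$. The constraint reads $Q(\xi_1+D)g=0$, so $Q(\omega)g=O(1/H)$. By Lemma \ref{modul} and \eqref{slow}, we have, uniformly in $x\in\R^d$,
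$$
P(U)(t_1,x+iy_1)=m_1^ke^{ik\xi_1\cdot x}(k|\xi_1|)^\b\bigl(P_\omega(g(x))+O(1/H)\bigr).
$$
By (i) and compactness, $|P_\omega(a)|+|Q(\omega)a|$ is bounded from below for $|\omega|=1$ and $1/2\leq|a|\leq1$. We can therefore fix $H$, depending only on the system, so that at any point $x$ where $|g(x)|\geq1/2$,
\begin{equation}\label{coerc}
|P(U)(t_1,x+iy_1)|\geq c\,m_1^k|\xi_1|^\b\geq c\,m_1^k.
\end{equation}

On the other hand, \eqref{slow} gives $|\D U(t_1,x+iy_1)|\leq Cm_1|\xi_1|^2\leq Cm_1d_1^{-2}$. Let $d_2=1-|t_1-t_0|^2/\theta^2$. By \eqref{max}, we have $m(t,y_1)\leq Cm_1$ for $|t-t_1|\leq\theta d_2/4$. Hence $|\partial_tU(t_1,x+iy_1)|\leq Cm_1/(\theta d_2)$. The equation and \eqref{coerc} now yield
$$
m_1^{k-1}\leq C\bigl(d_1^{-2}+(\theta d_2)^{-1}\bigr).
$$
Since $w(t_1,y_1)=(d_1d_2)^J$ and $J\geq2$, this proves \eqref{goal}.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{equiv}}]
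Assume (ii), and suppose that $R=\infty$ on a non-polar set. By Lemma \ref{Hartogs}, $R\equiv\infty$ in a complex neighborhood of the time interval. For any $t_0$ and all $r\geq1$, estimate \eqref{KO} gives $\|U(t_0)\|_{r/2}\leq Cr^{\b/(k-1)}$, with $C$ independent of $r$. Thus $U(t_0)$ is a polynomial. It is bounded on $\R^d$, hence constant. This proves (iii).

The fact that (i) implies (iv) is part of Theorem \ref{main}, which is proved in the next section using only (ii).

Suppose finally that (i) fails for some $(\xi,a)$, and set
$$
U(t,x)=a\sum_{j\geq1}j^{-2}e^{i2^j\xi\cdot x-4^j|\xi|^2t}.
$$
The spectrum of $U^\ell$ lies on the half-line $\R^+\xi$, so $P(U)=0$ by homogeneity. Thus $U$ is a bounded solution with $R\equiv\infty$, while $\d_0=\al$. Both (iii) and (iv) fail.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{super}(c)}]
Let $I$ be a compact subinterval of $]s,T[$. By Lemma \ref{local}, $U_n\to U$ uniformly in $L^\infty$ on a connected complex neighborhood $\Omega$ of $I$.

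The functions $R_n$ are nonnegative, and superharmonic or identically infinite. We use the compactness theorem for such sequences \cite[Theorem 4.1.9]{Hor}. Along a subsequence of any given subsequence, $R_n$ either tends locally uniformly to $\tilde R\equiv\infty$, or converges in $L^1_{\rm loc}(\Omega)$ to a superharmonic function $\tilde R$. In both cases, if $\tilde R(t_0)>r$, then $R_n\geq r$ in a fixed disc around $t_0$ for large $n$.

By \eqref{KO}, $U_n(t_0)$ is then bounded in $X_{r'}$ for every $r'<r$, so that $R(t_0)\geq r$. Hence $R\geq\tilde R$. In particular $\tilde R\not\equiv\infty$, by Theorem \ref{equiv}(iii). Part (b) at complex times gives $\tilde R\geq R$ almost everywhere. Thus $R_n\to R$ in $L^1_{\rm loc}(\Omega)$.

Near $I$, write $R_n$ as the sum of a harmonic function and the logarithmic potential of its Riesz measure, smoothly cut off. The measures converge weakly and the harmonic parts converge uniformly on $I$. Since $\zeta\mapsto\log|\cdot-\zeta|$ is continuous from $\C$ to $L^1(I)$, we conclude that $R_n\to R$ in $L^1(I)$.
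\end{proof}

\section{Proof of Theorem \ref{main}}

We treat small and large times together. Let $t_*\in\{0,\infty\}$. Let $\La$ be a $C^1$ function which tends monotonically to infinity as $t\to t_*$, with $|t\La'(t)|\leq1$. Set
$$
\e_n(t)\eqdefa t^{\frac{\al+n}2}\|\na^nU(t)\|_0.
$$
In all cases of the theorem, $\e_0(t)\to0$ as $t\to t_*$. Apply Lemma \ref{local} from time $t/2$. For $t$ close to $t_*$, it shows that $U$ is holomorphic in the disc $|t'-t|<t/4$, that $\|U(t')\|_0\leq Ct^{-\al/2}$ there, and that
\begin{equation}\label{deriv}
\e_j(t)\leq C_j\,\e_0(t/2)\qquad(j\geq0).
\end{equation}

The first lemma describes the region where the solution follows the heat flow.

\begin{lemme}\label{linear}
{\sl Let $n\geq0$, $0<b\leq B$ and $K\geq1$. Assume that
$$
\max_{j\leq n}\|\na^jV(0)\|_0\leq e_0,\qquad\|\na^nV(0)\|_0\leq e_n,
$$
and set $\mu\eqdefa K^n(e_0+e_ne^{b^2K})$. There are constants $c,C$, depending on $n$ and $B$, such that if $K\mu^{k-1}\leq c$, the solution $V$ exists on $[0,K]$, belongs to $X_{2b\s}$ at time $\s$, and satisfies
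$$
\bigl\|\na^n\bigl(V(\s)-e^{\s\D}V(0)\bigr)\bigr\|_{2b\s}\leq CK\mu^{k-1}e_ne^{b^2\s}.
$$}
\end{lemme}

\begin{proof}
Consider the set of functions $V$ such that, for $0\leq\s\leq K$,
$$
\max_{j\leq n}\|\na^jV(\s)\|_0\leq2e_0\quad\hbox{and}\quad\|\na^nV(\s)\|_{2b\s}\leq2e_ne^{b^2\s}.
$$
Taylor's formula in the imaginary direction gives $\|V(\s)\|_{2b\s}\leq C\mu$ on this set. On each slice $\R^d+iy$ we have the tame estimate
$$
\|\na^j(V^\ell)\|_{L^\infty}\leq C\|V\|_{L^\infty}^{k-1}\|\na^jV\|_{L^\infty}.
$$
By \eqref{heatA}, used with $b$ and with $0$, the integral term in Duhamel's formula obeys the two bounds above, multiplied by $CK\mu^{k-1}$. By \eqref{heat}, the free term obeys them without the factor $2$. The Duhamel map thus preserves the set. For the same reason, it is a contraction for the norm $\sup_\s e^{-b^2\s}\|V(\s)\|_{2b\s}$. Its fixed point satisfies the stated estimate.
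\end{proof}

The second lemma is the only place where non-degeneracy enters.

\begin{lemme}\label{tempered}
{\sl Assume that {\rm(SP)} is non-degenerate, and that $\liminf_{t\to t_*}R(t)^2/(4t\La(t))>\g_1>0$. Then, for $t$ close to $t_*$,
$$
\|U(t)\|_{2\sqrt{\g_1t\La(t)}}\leq C\La(t)^{\b/2}\,t^{-\al/2}.
$$}
\end{lemme}

\begin{proof}
Choose $\g_1<\g_2<\g_3$, all smaller than the lower limit. If $\eta$ is small and $t$ is close to $t_*$, then $R\geq2\sqrt{\g_3t\La(t)}$ on the segment $[t-\eta t,t+\eta t]$.

By Lemma \ref{Hartogs}, $R$ is nonnegative and superharmonic (or infinite) in the two half-discs having this segment as diameter. It is therefore at least $2\sqrt{\g_3t\La(t)}$ times the harmonic measure of the diameter. Hence $R\geq r\eqdefa2\sqrt{\g_2t\La(t)}$ in a disc $|t'-t|<ct$, with $c$ independent of $t$. It remains to apply \eqref{KO} with $\theta=ct$ and $M=Ct^{-\al/2}$.
\end{proof}

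The heart of the proof is the following statement.

\begin{prop}\label{core}
{\sl Let $n\geq0$ and $\g>0$. If $n\geq1$, assume that $\e_0=O(e^{-\kappa\La})$ for some $\kappa>0$.
\begin{itemize}
\item[(1)] If $\e_n=O(e^{-\g\La})$, then $\liminf_{t\to t_*}R^2/(4t\La)\geq\g$.
\item[(2)] Let {\rm(SP)} be non-degenerate. If $t_*=0$, assume that $\limsup_{t\to0}\g t|\La'(t)|<(\al+n)/2$. If $\liminf_{t\to t_*}R^2/(4t\La)>\g$, then $\e_n=O(e^{-\g\La})$.
\end{itemize}}
\end{prop}

\begin{proof}
(1) Fix $\vartheta\in]0,1[$. Given $t$, let $K=\vartheta\g\La(t)$ and $s=t/(K+1)$. Then $s\to t_*$ and $\La(s)=\La(t)+O(\log K)$.

Apply Lemma \ref{linear} with $b=1$ to $V(\s,x)=s^{\al/2}U(s(1+\s),\sqrt s\,x)$. By \eqref{deriv},
$$
\mu\leq CK^C\bigl(e^{-\kappa\La(t)}+e^{-(1-\vartheta)\g\La(t)}\bigr),
$$
the first term being absent if $n=0$. Thus $K\mu^{k-1}\to0$, and
$$
R(t)\geq2K\sqrt s=(2+o(1))\sqrt{\vartheta\g t\La(t)}.
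$$
We conclude by letting $\vartheta\to1$.

\smallskip
(2) Suppose that $\e_ne^{\g\La}$ is unbounded as $t\to t_*$, and fix $\g_1>\g$ as in Lemma \ref{tempered}. We shall find times at which the solution has a sizable component at the parabolic frequency. This component later becomes too large in the complex domain.

\smallskip
\noindent{\it Step 1: choice of the time.} For $\nu>0$, let $s$ be a point where $\e_n/(e^{-\g\La}+\nu)$ is maximal on a fixed small neighborhood of $t_*$, closed at its other end. Such a point exists because $\e_n\to0$. As $\nu\to0$, the maximum tends to infinity, so $s\to t_*$. Put $\e=\e_n(s)$, which tends to zero. For small $\nu$, and $s'$ in the neighborhood, we have
\begin{equation}\label{record}
\e\geq e^{-\g\La(s)}\quad\hbox{and}\quad\e_n(s')\leq\e\max\bigl(1,e^{\g(\La(s)-\La(s'))}\bigr).
\end{equation}
Let
$$
V(\s,x)=s^{\al/2}U\bigl(s(\tfrac12+\s),\sqrt s\,x\bigr)\quad\hbox{and}\quad F=\na^nV(0).
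$$
By \eqref{record}, $\|F\|_0\leq C\e$. Moreover $\|\na^nV(1/2)\|_0=\e$.

By \eqref{record} again, $\|\na^nV(\s)\|_0\leq\e(\frac12+\s)^{-\kappa_0}$ for some $\kappa_0>0$, for each fixed $\s\geq1/2$ and small $\nu$. This follows from the monotonicity of $\La$ if $t_*=\infty$, and from the assumption on $\La'$ if $t_*=0$. We fix $\s_1\geq1$ such that $\|\na^nV(\s_1)\|_0\leq\e/2$.

Finally, by \eqref{deriv} and \eqref{record}, Lemma \ref{linear} may be used with $e_n=C\e$ and $e_0=C\e^{\kappa_1}$, for some fixed $\kappa_1\in]0,1]$.

\smallskip
\noindent{\it Step 2: choice of the frequency.} Lemma \ref{linear} with $K=\s_1$ gives $\na^nV(\s)=e^{\s\D}F+o(\e)$ in $L^\infty$ for $\s\leq\s_1$. Hence
$$
\|(e^{\D/2}-e^{\s_1\D})F\|_0\geq\e/3.
$$
The symbol of this operator is in the Schwartz class and vanishes at the origin. Cutting it off smoothly outside an annulus $B^{-1}\leq|\xi|\leq B$ changes its kernel by an arbitrarily small amount in $L^1$, if $B$ is large. We fix $B$ so that the truncated operator still gives a norm at least $\e/4$.

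Let $\eta\in]0,1[$, and cover the annulus by finitely many balls centered in it, of radius $\eta/B$. A partition of unity provides a point $\xi_0$ and a function $\chi$, both taken from a finite set depending only on $\eta$, such that
\begin{equation}\label{block}
b\eqdefa|\xi_0|\in[B^{-1},B],\qquad\chi\in C_c^\infty(B(\xi_0,\eta b)),\qquad\|\chi(D)F\|_0\geq c_\eta\e.
\end{equation}
For $K,r\geq0$ and $j\leq n$, we have
\begin{equation}\label{back}
\|\chi(D)e^{-K\D}\na^jg\|_0\leq C_\eta(1+K+r)^{d+1}e^{Kb^2(1+\eta)^2-rb(1-\eta)}\|g\|_r.
\end{equation}
Indeed, for $r'<r$, the function on the left is obtained from $g(\cdot-ir'\xi_0/b)$ by the multiplier $\chi(\xi)(i\xi)^{\otimes j}e^{K|\xi|^2-r'\xi\cdot\xi_0/b}$. The $L^1$ norm of its kernel is controlled by $d+1$ derivatives of this symbol.

\smallskip
\noindent{\it Step 3: the contradiction.} Fix $\vartheta\in]0,1[$, and set
$$
L=\log(1/\e),\qquad K=\vartheta L/b^2,\qquad\kappa_2=\min(\kappa_1,1-\vartheta).
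$$
Then $\mu\leq CL^n\e^{\kappa_2}$. By Lemma \ref{linear}, the difference $E=\na^nV(K)-e^{K\D}F$ satisfies
$$
\|E\|_{2bK}\leq CL^C\e^{1+\kappa_2}e^{b^2K}.
$$
Using \eqref{back} with $r=2bK$, we find
$$
\|\chi(D)e^{-K\D}E\|_0\leq C_\eta L^C\e^{1+\kappa_2}e^{(4\eta+\eta^2)\vartheta L}.
$$
This is $o(\e)$ if $5\eta<\kappa_2$, which we now assume. By \eqref{block},
\begin{equation}\label{survive}
\|\chi(D)e^{-K\D}\na^nV(K)\|_0\geq c_\eta\e/2.
\end{equation}

Let $t=s(K+\frac12)$. By \eqref{record}, $L\leq\g\La(s)$. It follows that $t\to t_*$ and $\La(t)=(1+o(1))\La(s)$. Lemma \ref{tempered} gives $\|V(K)\|_r\leq C\La(s)^{\b/2}$ with $r=2\sqrt{\g_1K\La(t)}$. We insert this in \eqref{back} and compare with \eqref{survive}. Taking logarithms, we get
$$
(2+o(1))(1-\eta)\sqrt{\g_1\vartheta L\La(s)}\leq\bigl(1+\vartheta(1+\eta)^2\bigr)L+C_\eta\log\La(s).
$$
Divide by $\sqrt{L\La(s)}$, use $1\leq L\leq\g\La(s)$, and let $\nu\to0$. This gives
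$$
2(1-\eta)\sqrt{\g_1\vartheta}\leq\bigl(1+\vartheta(1+\eta)^2\bigr)\sqrt\g.
$$
Letting $\eta\to0$ and then $\vartheta\to1$, we obtain $\g_1\leq\g$, a contradiction.
\end{proof}

It remains to relate the quantities $\e_n$ to the initial data. We use standard properties of Besov spaces, for which we refer to \cite[Chapter 2]{BCD}.

\begin{lemme}\label{data}
{\sl Let $U$ be an admissible solution, and let $t\to0$.
\begin{itemize}
\item[(1)] If $0<\d<\al$, then $U_0\in B^{\d-\al}$ if and only if $\e_0=O(t^{\d/2})$.
\item[(2)] If $\d_0\geq\al$, $\d>\al$ and $n>\d-\al$, then $U_0\in B^{\d-\al}$ if and only if $\e_n=O(t^{\d/2})$.
\end{itemize}}
\end{lemme}

\begin{proof}
(1) Both properties hold if $U$ is bounded, so we consider Kato's class. Let $a=(\al-\d)/2\in]0,1[$. Choose $p>\max(k,2/\al)$ such that $a+(k-1)/p<1$, and define $q\geq k$ by $2/p+d/q=\al$. By interpolation, $\|U(t)\|_{L^q}=o(t^{-1/p})$.

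Write $U^\ell=G_\ell\cdot U$ with $|G_\ell|\leq|U|^{k-1}$. Then $U=e^{t\D}U_0+\mathcal TU$, where
$$
\mathcal TZ(t)=\sum_\ell\int_0^tA_\ell(D)e^{(t-t')\D}(G_\ell\cdot Z)(t')\,dt'.
$$
For $\varrho\in\{q,\infty\}$, the inequalities of H\"older and Young bound the $L^\varrho$ norm of the integrand by
$$
o(1)\,(t-t')^{-1+\frac{k-1}p}\,(t')^{-\frac{k-1}p}\,\|Z(t')\|_{L^\varrho}.
$$
On a short time interval, $\mathcal T$ is therefore a contraction for both norms $\sup t^{1/p}\|Z\|_{L^q}$ and $\sup t^a\|Z\|_0$. The first gives $U=\sum_j\mathcal T^je^{t\D}U_0$. The second shows that $\|U(t)\|_0=O(t^{-a})$ if and only if $\|e^{t\D}U_0\|_0=O(t^{-a})$, that is, if and only if $U_0\in B^{-2a}$.

(2) Let $h=\d-\al$ and $W=U-e^{t\D}U_0$. By (1), $\|U(t)\|_0=O(t^{-a})$ for every $a>0$. Hence $W$ is bounded in $B^\s$, near $t=0$, for some $\s>0$. Moreover, since $B^\s$ is an algebra for $\s>0$,
\begin{equation}\label{gain}
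U\hbox{ bounded in }B^\s\quad\Longrightarrow\quad W\hbox{ bounded in }B^{\s+2-\b}.
\end{equation}

If $U_0\in B^h$, iterating \eqref{gain} shows that $U$ is bounded in $B^h$. Duhamel's formula from $t/2$ and the tame product estimate then give, by induction, $\|U(t)\|_{B^\s}=O(t^{(h-\s)/2})$ for all $\s\geq h$. By interpolation, $\e_n=O(t^{\d/2})$.

Conversely, assume that $\e_n=O(t^{\d/2})$ and that $W$ is bounded in $B^\s$. With $t=4^{-j}$, the dyadic blocks of $U_0$ satisfy
$$
\|\D_jU_0\|_0\leq C\|\D_je^{t\D}U_0\|_0\leq C2^{-jn}\|\na^nU(t)\|_0+C2^{-j\s}\leq C(2^{-jh}+2^{-j\s}).
$$
Thus $U_0$ belongs to $B^{\min(h,\s)}$, and $U$ is bounded in this space. Finitely many applications of \eqref{gain} give $U_0\in B^h$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Part (b) is Proposition \ref{core} with $n=0$, $\La=\log t$ and $\g=\d/2$. Part (c) is the same proposition with $n=0$; the condition on $\La'$ holds for every $\g$.

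For part (a), take $\La=|\log t|$ and $\g=\d/2$, with $\d>0$ and $\d\neq\al$. Take $n=0$ if $\d<\al$, and $n>\d-\al$ otherwise. Let $\lambda$ denote the lower limit in the statement.

If $\d<\d_0$, Lemma \ref{data} and Proposition \ref{core}(1) give $\lambda\geq\sqrt{2\d}$. Hence $\lambda\geq\sqrt{2\d_0}$.

Suppose now that $\sqrt{2\d}<\lambda$. If $\d<\al$, Proposition \ref{core}(2) and Lemma \ref{data}(1) give $\d_0\geq\d$. If $\d>\al$, the previous case shows that $\d_0\geq\al$ and that $\e_0=O(t^\kappa)$ for some $\kappa>0$. Proposition \ref{core}(2) and Lemma \ref{data}(2) then give $\d_0\geq\d$ again. Hence $\lambda\leq\sqrt{2\d_0}$, and the theorem is proved.
\end{proof}

\section{Proof of Corollary \ref{NS}}

After applying the Leray projector, (NS) is a system (SP) with $k=2$ and $\b=1$. The proofs of Section \ref{S2} use only two properties of $L^\infty$: it is a translation invariant Banach algebra, and convolution with $L^1$ acts on it. They remain valid for $\mathcal E=L^2\cap L^\infty$, with the norms
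$$
\|f\|_r=\sup_{|y|<r}\|f(\cdot+iy)\|_{\mathcal E}.
$$
By the Paley-Wiener theorem and the Cauchy-Schwarz inequality, the radius defined by these norms is ${\rm rad}(f)$.

For $t>0$, the solution $u$ is continuous with values in $H^2\subset\mathcal E$. Theorem \ref{super}(a) gives the first assertion, since a superharmonic function is lower semicontinuous and finite outside a polar set.

By the stability of global strong solutions (see \cite{GIP} and \cite[Section 1.3]{HS}), $v$ is global when $v_0$ is close to $u_0$ in $H^{\frac12}$, and $v(t/2)\to u(t/2)$ in $H^2$ as $v_0\to u_0$. Theorem \ref{super}(b), with $s=t/2$, gives the second assertion. \qed

\end{document}
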